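\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Opt}{\operatorname{\mathsf{Opt}}}
\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\WEq}{\operatorname{\mathsf{WEq}}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A Short Proof of Asymptotic Efficiency\\ in Highly Congested Nonatomic Network Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Colini-Baldeschi, Cominetti, and Scarsini proved that on a parallel graph the price of anarchy tends to one as the inflow grows, provided that the costs are comparable to a regularly varying function. We give a short proof of this theorem, based on one tangent line inequality. It solves no optimization problem and does not need the original smoothness and convexity assumptions. The argument extends to every network with one source and one destination.
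\end{abstract}

\section{Introduction}\label{se:intro}

It has been known since Pigou \cite{Pig} that drivers who choose their own routes may spend more time on the road, in total, than a planner would require of them. Their behavior is usually described by the equilibrium of Wardrop \cite{War}. The loss is measured by the price of anarchy of Koutsoupias and Papadimitriou \cite{KP}, which divides the equilibrium cost by the least possible cost.

The computations of O'Hare et al.\ \cite{OCW} on city networks suggest that the loss disappears in heavy traffic. Colini-Baldeschi, Cominetti, and Scarsini \cite{CCS,CCSj} showed that this is false in general and found conditions under which it is true. Their main theorem \cite[Section~3.2]{CCS} concerns parallel edges with costs $c_{1},\dots,c_{n}$. It says that the price of anarchy tends to one if, for a suitable regularly varying benchmark $c$, the ratios $c^{-1}(c_{i}(x))/x$ have limits $\alpha_{i}\in(0,\infty]$ that are not all infinite.

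\subsubsection*{Contribution}

We give a simpler proof of that theorem, under weaker hypotheses (Theorem~\ref{th:main}). The idea is to measure the cost of each player on the scale $c^{-1}$. On this scale the harmonic mean of the players' costs cannot be pushed below its equilibrium value, in the limit, however the flow is routed. A planner can spread the costs around that mean, but this does not pay, because
\begin{equation}\label{eq:tangent}
a^{\beta}\ge 1+\beta-\frac{\beta}{a}\qquad\text{for all }a>0,\ \beta\ge 0.
\end{equation}
This inequality says that at $u=1/a$ the convex function $u\mapsto u^{-\beta}$ lies above its tangent at $u=1$.

The proof uses only \eqref{eq:tangent}, the definition of regular variation, and a convergent subsequence. All it needs to know about the optimum flow is that it is feasible, and it treats finite and infinite $\alpha_{i}$ together.

We add three complements, none of which is used in the main proof. The first is a direct proof of the result of \cite{CCS} on paths of bounded cost. The second carries our argument to arbitrary graphs. The third is a short example in which the costs are convex and the price of anarchy is unbounded.

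\subsubsection*{Related literature}

The proof in \cite{CCS} first locates the equilibrium, and we keep this step. It then argues that the optimum flow diverges on every edge, replaces $c_{i}(x)$ by $c((\alpha_{i}-\varepsilon)x)$, and solves the resulting program through its first order conditions. This is where $c$ has to be differentiable and $xc(x)$ strictly convex. Infinite values of $\alpha_{i}$ call for a further approximation. None of these later steps appears below.

Colini-Baldeschi et al.\ \cite{CCMS} remove the smoothness and convexity assumptions, and they cover general networks, several origin-destination pairs, and light traffic. They show that rescaled minimization problems converge in value to a program with monomial costs. They apply this both to the social cost and to the potential of Beckmann et al.\ \cite{BMW}, from which the equilibrium cost must then be recovered. Wu et al.\ \cite{WMCX,WMX} allow arbitrary growth of the demands. They construct limit games along subsequences and show that the equilibrium and optimum costs pass to the limit. Wu and M\"ohring \cite{WM} obtain rates of convergence from continuity properties of the price of anarchy on a metric space of games. We take from \cite{CCMS,WMCX} the device of dividing flows by the inflow and passing to a subsequence. We need no potential, no limit program or game, and no result on the convergence of their solutions.

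Behind all these results is the classical fact that equilibria are optimal when the costs are monomials of one degree (see Dafermos and Sparrow \cite{DS}). Summing an inequality over the edges and then using the equilibrium condition is the standard route to worst-case bounds, as in Roughgarden \cite{Rou} and Correa et al.\ \cite{CSS}. Our proof can be read as an asymptotic argument of this kind.

\section{The model}\label{se:model}

We use the setting of \cite{CCS}. A finite directed multigraph with edge set $E$ has a source and a destination, joined by a finite nonempty set $\mathcal{P}$ of paths. Each edge $e$ has a continuous, weakly increasing cost $c_{e}:\mathbb{R}_{+}\to\mathbb{R}_{+}$. In the game $\Gamma_{M}$ with inflow $M>0$, a \emph{feasible flow} is a nonnegative vector $\boldsymbol{x}=(x_{P})_{P\in\mathcal{P}}$ with sum $M$. Its edge loads, path costs, and \emph{social cost} are
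\[
x_{e}=\sum_{P\ni e}x_{P},\qquad
c_{P}(\boldsymbol{x})=\sum_{e\in P}c_{e}(x_{e}),\qquad
C(\boldsymbol{x})=\sum_{P}x_{P}c_{P}(\boldsymbol{x})=\sum_{e}x_{e}c_{e}(x_{e}).
\]
A feasible flow is an \emph{optimum} if it minimizes $C$, and an \emph{equilibrium} if it uses only paths of least cost. Equilibria exist and all have the same social cost \cite{BMW}.

For each $M$ we fix an equilibrium $\boldsymbol{x}^{*}$ and an optimum $\boldsymbol{y}$, and we write $\lambda=\min_{P}c_{P}(\boldsymbol{x}^{*})$. The dependence on $M$ is left out of the notation. The equilibrium cost, the optimum cost, and the \emph{price of anarchy} are
\[
\WEq(\Gamma_{M})=M\lambda,\qquad
\Opt(\Gamma_{M})=C(\boldsymbol{y}),\qquad
\PoA(\Gamma_{M})=\frac{\WEq(\Gamma_{M})}{\Opt(\Gamma_{M})}\ge 1.
\]
We set $\PoA(\Gamma_{M})=1$ when both costs vanish, and we use the convention $1/\infty=0$.

\section{Well behaved congestion games}\label{se:well}

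\subsection{A path of bounded cost}\label{suse:bounded}

The first positive result of \cite{CCS} holds on every graph. It is proved there by epi-convergence, but it is enough to discard the paths that carry little flow.

\begin{theorem}\label{th:bounded}
If $B:=\min_{P\in\mathcal{P}}\sum_{e\in P}\lim_{x\to\infty}c_{e}(x)$ is finite, then $\PoA(\Gamma_{M})\to1$ as $M\to\infty$.
\end{theorem}

\begin{proof}
We have $\lambda\le B$, so $\WEq(\Gamma_{M})\le MB$ and we may assume $B>0$. The paths with $y_{P}<\sqrt{M}$ carry at most $|\mathcal{P}|\sqrt{M}$ in total. Counting only the other paths gives
\[
\Opt(\Gamma_{M})\ge\bigl(M-|\mathcal{P}|\sqrt{M}\bigr)\min_{P\in\mathcal{P}}\sum_{e\in P}c_{e}\bigl(\sqrt{M}\bigr)=(1-o(1))MB,
\]
and the claim follows. \qed
\end{proof}

\subsection{Parallel graphs}\label{suse:parallel}

Now let the graph consist of $n$ edges from the source to the destination, with costs $c_{1},\dots,c_{n}$.

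\begin{definition}
For $\beta\ge0$, a function $c:(0,\infty)\to(0,\infty)$ is \emph{$\beta$-regularly varying} if $c(ax)/c(x)\to a^{\beta}$ as $x\to\infty$, for each fixed $a>0$.
\end{definition}

If $\beta>0$, such a function is unbounded, because $c(2x)/c(x)\to2^{\beta}>1$. We can now state and prove the main theorem.

\begin{theorem}\label{th:main}
Let $c$ be continuous, strictly increasing, and $\beta$-regularly varying, with $\beta>0$. Assume that
\begin{equation}\label{eq:alpha}
\lim_{x\to\infty}\frac{c^{-1}(c_{i}(x))}{x}=\alpha_{i}\in(0,\infty]\qquad\text{for }i=1,\dots,n,
\end{equation}
and that some $\alpha_{i}$ is finite. Then $\lim_{M\to\infty}\PoA(\Gamma_{M})=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:alpha} every $c_{i}$ tends to infinity. Some edge has $x_{i}^{*}\ge M/n$, so $\lambda\to\infty$. Since $c_{i}(x_{i}^{*})\ge\lambda$, every $x_{i}^{*}$ tends to infinity, and hence $c_{i}(x_{i}^{*})=\lambda$ for large $M$. Put $\tau=c^{-1}(\lambda)$. Then \eqref{eq:alpha} gives $x_{i}^{*}/\tau\to1/\alpha_{i}$, and summing over $i$ we get
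\[
\frac{M}{\tau}\to A:=\sum_{i=1}^{n}\frac{1}{\alpha_{i}}\in(0,\infty).
\]

By compactness, it suffices to prove $\liminf 1/\PoA(\Gamma_{M})\ge1$ along every sequence $M\to\infty$ on which $\boldsymbol{y}/M$ converges to a probability vector $\boldsymbol{q}$. If $q_{i}>0$, then
\[
\frac{c^{-1}(c_{i}(y_{i}))}{\tau}
=\frac{c^{-1}(c_{i}(y_{i}))}{y_{i}}\cdot\frac{y_{i}}{M}\cdot\frac{M}{\tau}
\to r_{i}:=\alpha_{i}q_{i}A\in(0,\infty].
\]
So for each fixed $a\in(0,r_{i})$ we eventually have $c_{i}(y_{i})/\lambda\ge c(a\tau)/c(\tau)$, and the last ratio tends to $a^{\beta}$. Applying \eqref{eq:tangent} and letting $a\uparrow r_{i}$ gives $\liminf c_{i}(y_{i})/\lambda\ge1+\beta-\beta/r_{i}$. Therefore
\begin{align*}
\liminf\frac{1}{\PoA(\Gamma_{M})}
=\liminf\sum_{i=1}^{n}\frac{y_{i}}{M}\,\frac{c_{i}(y_{i})}{\lambda}
&\ge\sum_{i:\,q_{i}>0}q_{i}\Bigl(1+\beta-\frac{\beta}{r_{i}}\Bigr)\\
&=1+\beta-\frac{\beta}{A}\sum_{i:\,q_{i}>0}\frac{1}{\alpha_{i}}\ \ge\ 1,
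\end{align*}
as required. \qed
\end{proof}

The last step is the inequality $\sum_{i:\,q_{i}>0}q_{i}/r_{i}\le1$. This is the statement about harmonic means made in the introduction.

\begin{remark}
Theorem~\ref{th:main} contains the theorem of \cite{CCS} in full. That statement also asks that $c$ be $C^{1}$, and that $c(x)+xc'(x)$ and every $c_{i}$ be strictly increasing. Strict monotonicity of $c$ is implicit there in the use of $c^{-1}$, since a continuous injective function with $c(2x)>c(x)$ for large $x$ is strictly increasing. In any case, only large arguments of $c$ enter the proof above.
\end{remark}

\subsection{General graphs}\label{suse:general}

The same argument works on any graph, once each edge is weighted by its equilibrium cost. It gives the heavy traffic theorem of \cite[Section~4]{CCMS} for one origin-destination pair, in the following form. The proof is in the appendix.

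\begin{theorem}\label{th:general}
Let $c$ be weakly increasing and $\beta$-regularly varying, with $\beta\ge0$. Assume that the limit $m_{e}=\lim_{x\to\infty}c_{e}(x)/c(x)\in[0,\infty]$ exists for every edge $e$, and that
\[
B:=\min_{P\in\mathcal{P}}\sum_{e\in P}m_{e}\in(0,\infty).
\]
Then $\lim_{M\to\infty}\PoA(\Gamma_{M})=1$.
\end{theorem}

\section{Ill behaved games}\label{se:ill}

Some hypothesis on the growth of the costs is needed. An example in \cite{CCS}, which has one discontinuous cost, shows that the price of anarchy can be unbounded as $M\to\infty$. Its analysis determines the optimum exactly. This too can be avoided, since one good feasible flow is enough, and the costs can even be taken convex. The construction is in the appendix.

\begin{theorem}\label{th:ill}
On two parallel edges there are continuous, strictly increasing, convex costs for which $\limsup_{M\to\infty}\PoA(\Gamma_{M})=\infty$.
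\end{theorem}

\appendix

\section{Omitted proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:well}}

\begin{proof}[of Theorem~\ref{th:general}]
No load exceeds $M$, so $\lambda\le\min_{P}\sum_{e\in P}c_{e}(M)=O(c(M))$. Since $c_{e}(x_{e}^{*})\le\max\{\lambda,c_{e}(0)\}$, each ratio $c_{e}(x_{e}^{*})/c(M)$ stays bounded. By compactness we may work along a sequence $M\to\infty$ on which, for every edge,
\[
\frac{x_{e}^{*}}{M}\to p_{e},\qquad
\frac{y_{e}}{M}\to q_{e},\qquad
\frac{c_{e}(x_{e}^{*})}{c(M)}\to\ell_{e}<\infty.
\]
Then
\[
\frac{\WEq(\Gamma_{M})}{Mc(M)}=\frac{\lambda}{c(M)}\to L:=\sum_{e}\ell_{e}p_{e}.
\]
Some path has $x_{P}^{*}\ge M/|\mathcal{P}|$, so $\lambda\ge\min_{P}\sum_{e\in P}c_{e}(M/|\mathcal{P}|)$ and $L\ge B|\mathcal{P}|^{-\beta}>0$. Also $\sum_{e}y_{e}c_{e}(x_{e}^{*})=\sum_{P}y_{P}c_{P}(\boldsymbol{x}^{*})\ge M\lambda$, so $\sum_{e}\ell_{e}q_{e}\ge L$.

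Take an edge with $q_{e}>0$, and fix $u\in(0,q_{e})$ and $v>p_{e}$. Eventually $y_{e}\ge uM$ and $x_{e}^{*}\le vM$. The second bound gives $\ell_{e}\le m_{e}v^{\beta}$. The first bound and \eqref{eq:tangent} then give
\[
\liminf\frac{c_{e}(y_{e})}{c(M)}\ge m_{e}u^{\beta}\ge\ell_{e}\Bigl(\frac{u}{v}\Bigr)^{\beta}\ge\ell_{e}\Bigl(1+\beta-\beta\,\frac{v}{u}\Bigr),
\]
whether or not $m_{e}$ is finite. Let $u\uparrow q_{e}$ and $v\downarrow p_{e}$, multiply by $q_{e}$, and sum:
\[
\liminf\frac{\Opt(\Gamma_{M})}{Mc(M)}\ge\sum_{e:\,q_{e}>0}\ell_{e}\bigl((1+\beta)q_{e}-\beta p_{e}\bigr)\ge(1+\beta)L-\beta L=L.
\]
Since $L>0$, it follows that $\PoA(\Gamma_{M})\to1$. \qed
\end{proof}

\subsection*{Proofs of Section~\ref{se:ill}}

\begin{proof}[of Theorem~\ref{th:ill}]
Let
\[
c_{1}(x)=\max_{j=0,1,2,\dots}\ee^{j^{2}}(x-j^{3}+1),\qquad c_{2}(x)=\ee^{x}.
\]
The term $j=0$ is positive, and on a bounded interval only finitely many terms take positive values. So $c_{1}$ is locally a maximum of finitely many strictly increasing affine functions, and both costs have the stated properties.

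Let $k$ be a large integer. At $x=k^{3}$ the terms with $j>k$ are negative, and those with $j<k$ are at most $(k^{3}+1)\ee^{(k-1)^{2}}\le\ee^{k^{2}}$. Hence $c_{1}(k^{3})=\ee^{k^{2}}=c_{2}(k^{2})$, and $(k^{3},k^{2})$ is an equilibrium for $M_{k}=k^{3}+k^{2}$.

At $x=k^{3}-1$ only the terms with $j<k$ are positive, so $c_{1}(k^{3}-1)\le k^{3}\ee^{(k-1)^{2}}$. Comparing the equilibrium with the feasible flow $(k^{3}-1,k^{2}+1)$, we obtain
\[
\PoA(\Gamma_{M_{k}})\ge\frac{(k^{3}+k^{2})\,\ee^{k^{2}}}{k^{6}\ee^{(k-1)^{2}}+(k^{2}+1)\,\ee^{k^{2}+1}}
=\frac{k^{3}+k^{2}}{k^{6}\ee^{1-2k}+\ee\,(k^{2}+1)},
\]
which tends to infinity with $k$. \qed
\end{proof}

\end{document}
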